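\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frk{\mathfrak{k}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frq{\mathfrak{q}}
\newcommand\CC{\mathbb{C}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\UU{\operatorname{U}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\SO{\operatorname{SO}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Eigencones by linear algebra]
{An elementary comparison of the eigencones of symplectic, odd orthogonal
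and special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Belkale and Kumar
\cite{BK} which determines the eigencones of the symplectic and odd orthogonal
groups from the eigencone of the special linear group. The proof is
self-contained. It uses linear algebra, the second derivative test, the inverse
function theorem, and the fact that a polynomial which vanishes on a nonempty
open set is zero. It needs no Schubert calculus, no geometric invariant theory
and no system of inequalities for any of the cones.

Let $G\subset\GL(N)$ be one of the groups $\SL(N)$, $\Sp(2n)$, $\SO(2n+1)$,
realized as in Section~\ref{groups}, and let $\frg$ be its Lie algebra. Let
$K=G\cap\UU(N)$ be its compact form, and let $\frh_+$ be its dominant chamber,
which consists of real diagonal matrices. For $s\geq1$, the {\it eigencone} is
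$$\Gamma(s,K)=\Bigl\{(h_1,\dots,h_s)\in\frh_+^s:\
\sum_{j=1}^s k_jh_jk_j^{-1}=0\ \text{ for some }k_1,\dots,k_s\in K\Bigr\}.$$
In this notation the compact forms of $\Sp(2n)$ and $\SO(2n+1)$ keep the names
of the complex groups. The chambers $\frh_+^C$ of $\Sp(2n)$ and $\frh_+^B$ of
$\SO(2n+1)$ lie in those of $\SL(2n)$ and $\SL(2n+1)$ respectively. The result
to be proved is the first main theorem of \cite{BK}.

\begin{theorem}\label{main}
Let $n,s\geq 1$.
\begin{enumerate}
\item[(a)] A tuple $(h_1,\dots,h_s)\in(\frh_+^C)^s$ lies in
$\Gamma(s,\Sp(2n))$ if and only if it lies in $\Gamma(s,\SU(2n))$.
\item[(b)] A tuple $(h_1,\dots,h_s)\in(\frh_+^B)^s$ lies in
$\Gamma(s,\SO(2n+1))$ if and only if it lies in $\Gamma(s,\SU(2n+1))$.
\end{enumerate}
\end{theorem}

\subsection{The defect}\label{introdefect}
We choose $K$-conjugates of the $h_j$ whose sum is as small as possible, and
show that the sum is zero by counting positive eigenvalues.

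Call a tuple $(A_1,\dots,A_s)$ of Hermitian operators on a finite dimensional
Hermitian space $W$ {\it critical} if each $A_j$ commutes with the sum
$X=A_1+\dots+A_s$. Let $W^+$ be the span of the eigenvectors of $X$ with
positive eigenvalue. Let $W_j^+\subset W^+$ be the span of the joint
eigenvectors of $X$ and $A_j$ for which both eigenvalues are positive. The
{\it defect} is the integer
$$d(W)=\sum_{j=1}^s\dim W_j^+-\dim W^+.$$
A critical tuple on $V=\CC^N$ induces critical tuples on $S^2V$, $\wedge^2V$
and $\End V$, so these spaces have defects too. The following two results are
proved in Sections~\ref{secmin} and~\ref{sectrans}.

\begin{theorem}\label{min}
Let $G$ be $\Sp(2n)$ or $\SO(2n+1)$, and let $h_1,\dots,h_s\in\frh_+$. Suppose
that $(A_1,\dots,A_s)$ minimizes $\tr(A_1+\dots+A_s)^2$ among all tuples in
which $A_j$ is $K$-conjugate to $h_j$ for each $j$. Then the tuple is critical,
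and $d(\frg)=0$.
\end{theorem}

\begin{theorem}\label{trans}
Let $(A_1,\dots,A_s)$ be a critical tuple on $V$ with $d(\End V)=0$. If
$\sum_j u_jA_ju_j^{-1}=0$ for some unitary operators $u_j$, then
$\sum_jA_j=0$.
\end{theorem}

It then remains to pass from $d(\frg)=0$ to $d(\End V)=0$. Defects are
nonnegative, and
$$d(S^2V)=d(\wedge^2V)+d(V).$$
For $\Sp(2n)$ we have $\frg\simeq S^2V$, so all three terms vanish. Since
$\End V\simeq S^2V\oplus\wedge^2V$, this gives part (a). For $\SO(2n+1)$ we have
$\frg\simeq\wedge^2V$, and we obtain $d(V)=0$ by applying the symplectic case
to the kernel of $X$.

\subsection{Earlier work}
Belkale and Kumar deduce Theorem~\ref{main} from an intersection theorem:
Schubert cells of an ordinary Grassmannian meet properly when they are taken
with respect to general isotropic flags. Sottile \cite{So} found a very short
proof of that intersection theorem, using osculating flags and the Wronskian
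argument of Eisenbud and Harris \cite{EH}. With either proof, the passage to
Theorem~\ref{main} goes through cup products and the description of the
eigencones by Berenstein and Sjamaar \cite{BeSj}, which rests on geometric
invariant theory; see \cite{Ku} for an account. One can also reach
Theorem~\ref{main} by combining the theorem of O'Shea and Sjamaar on real forms
\cite{OS} with the theorem of Kapovich, Leeb and Millson that such cones depend
only on the Weyl group \cite{KLM}. The proof below uses none of these results.
In particular it bypasses the intersection theorem, which is not reproved here.

Several ingredients have antecedents. The function $\tr X^2$ is the norm square
of a moment map, as studied by Kirwan \cite{Ki} and Ness \cite{N}, and
$2d(\frg)$ plays the part of the Morse index. Theorems~\ref{min}
and~\ref{trans} are elementary versions of the two halves of the tangent space
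method of Belkale \cite{B} and Ressayre \cite{R}. Closest to them is the work of
Vergne and Walter \cite{VW}, who obtain a bijective tangent map from a Hessian,
and an inequality from a surjective tangent map. The last step in the proof of
Theorem~\ref{trans} is modelled on the Hersch--Zwahlen argument (see \cite{F}),
with linear subspaces of an exterior power in place of Schubert varieties.
Symmetric and alternating squares are already compared in \cite[Section 3]{BK},
through codimensions of Schubert cells. What I have not found elsewhere is the
use of the nonnegativity of the defect in several representations at one
minimizing tuple, and the resulting deduction of (b) from the symplectic case.

\section{Notation and Preliminaries}

All vector spaces are complex and finite dimensional, and $j$ runs from $1$ to
$s$. We write $\langle\,,\,\rangle$ for Hermitian products and $\xi^*$ for the
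adjoint of $\xi$. On $\End V$ we use $\langle\xi,\eta\rangle=\tr(\xi\eta^*)$.

\subsection{The groups $\Sp(2n)$ and $\SO(2n+1)$}\label{groups}
Let $J_m$ be the $m\times m$ matrix with ones on the antidiagonal and zeros
elsewhere. Give $V=\CC^{2n}$, respectively $V=\CC^{2n+1}$, the standard
Hermitian product and the bilinear form with matrix
$$E=\begin{pmatrix}0&J_n\\-J_n&0\end{pmatrix},\qquad\text{respectively}\qquad
E=J_{2n+1}.$$
(The orthogonal form in \cite{BK} differs from this one by a rescaling of the
middle basis vector, which does not affect diagonal matrices.) Then $G$ is the
subgroup of $\SL(V)$ preserving the bilinear form, and
$$\frg=\{A\in\End V: A^tE+EA=0\}.$$
Since $E$ is real and $E^{-1}=\pm E$, the algebra $\frg$ is stable under
$A\mapsto A^*$. Its skew-Hermitian elements form the Lie algebra $\frk$ of $K$.
The chambers $\frh_+^C$ and $\frh_+^B$ consist of the matrices
$$\diag(t_1,\dots,t_n,-t_n,\dots,-t_1)\quad\text{and}\quad
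\diag(t_1,\dots,t_n,0,-t_n,\dots,-t_1)$$
with $t_1\geq\dots\geq t_n\geq0$. The bilinear form gives isomorphisms of
$\frg$-modules
\begin{equation}\label{modules}
V^*\simeq V,\qquad \End V\simeq S^2V\oplus\wedge^2V,\qquad
\frg\simeq\begin{cases}S^2V&\text{for }\Sp(2n),\\
\wedge^2V&\text{for }\SO(2n+1).\end{cases}
\end{equation}

\subsection{Properties of the defect}
An operator on $V$ acts on $V^*$, $S^2V$, $\wedge^mV$ and $\End V$ by the Lie
algebra action (on $\End V$, by the commutator). This action preserves sums and
commutators and takes Hermitian operators to Hermitian operators. So a critical
tuple on $V$ induces one on each of these spaces, and on each of their subspaces
stable under all the $A_j$. We denote the induced operators by the same letters.

The defect $d(W)$ depends only on the joint eigenvalues, with multiplicities, of
the $s$ pairs $(X,A_j)$ on $W$. It is therefore additive over direct sums and
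unchanged by isomorphisms which intertwine the $A_j$. It is zero if all the
$A_j$ act by zero.

\begin{lemma}\label{positive}
For any critical tuple on $W$, we have $d(W)\geq0$. Equality holds if and only
if the subspaces $W_1^+,\dots,W_s^+$ are linearly independent.
\end{lemma}
\begin{proof}
It suffices to show that the $W_j^+$ span $W^+$. Let $w\in W^+$ be orthogonal to
all of them. For each $j$, the vector $w$ is then a sum of eigenvectors of $A_j$
with eigenvalues $\leq0$, so $\langle A_jw,w\rangle\leq0$. Summing gives
$\langle Xw,w\rangle\leq0$. As $X$ is positive definite on $W^+$, we get $w=0$.
\end{proof}

\begin{lemma}\label{squares}
For any critical tuple on $V$, we have $d(S^2V)=d(\wedge^2V)+d(V)$.
\end{lemma}
\begin{proof}
Fix $j$, and let $\omega_1,\dots,\omega_N\in\mathbb{R}^2$ be the joint
eigenvalues of $(X,A_j)$ on $V$. Those on $\wedge^2V$ are the
$\omega_p+\omega_q$ with $p<q$. Those on $S^2V$ are the same ones together with
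the $2\omega_p$. The coordinates of $2\omega_p$ have the same signs as those of
$\omega_p$. Hence $\dim(S^2V)_j^+=\dim(\wedge^2V)_j^++\dim V_j^+$, and likewise
$\dim(S^2V)^+=\dim(\wedge^2V)^++\dim V^+$.
\end{proof}

\section{Minimizing tuples}\label{secmin}

We prove Theorem~\ref{min}. The $A_j$ are Hermitian elements of $\frg$; let $X$
be their sum. For $Y_1,\dots,Y_s\in\frk$ and real $t$,
$$X(t):=\sum_je^{-tY_j}A_je^{tY_j}=X+tX_1+\tfrac12t^2X_2+O(t^3),$$
where $X_1=\sum_j[A_j,Y_j]$ and $X_2=\sum_j[[A_j,Y_j],Y_j]$. The function
$\tr X(t)^2$ has a minimum at $t=0$. Its first and second derivatives there give
\begin{equation}\label{variation}
\tr(XX_1)=0,\qquad \tr(X_1^2)+\tr(XX_2)\geq0.
\end{equation}

\subsection{The first variation}
Take $Y_j=[X,A_j]$, which lies in $\frk$. Then
$$0=\tr(XX_1)=\sum_j\tr([X,A_j]Y_j)=-\sum_j\langle Y_j,Y_j\rangle.$$
So $[X,A_j]=0$ for all $j$, and the tuple is critical.

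\subsection{The second variation}
Let $\xi_j\in\frg_j^+$ satisfy $\sum_j\xi_j=0$. By Lemma~\ref{positive}, we have
to show that every $\xi_j$ is zero. On $\frg_j^+$ the operators $\ad X$ and
$\ad A_j$ commute and are positive definite. So we can write
$\xi_j=[A_j,\eta_j]$ with $\eta_j\in\frg_j^+$. Put $\zeta_j=[X,\eta_j]$ and take
$Y_j=\eta_j-\eta_j^*\in\frk$. Then
$$[A_j,Y_j]=\xi_j+\xi_j^*,\qquad [X,Y_j]=\zeta_j+\zeta_j^*.$$
In particular $X_1=0$. Both $\zeta_j$ and $\xi_j$ lie in $\frg^+$, so they
strictly raise the eigenvalues of $X$ on $V$, and $\tr(\zeta_j\xi_j)=0$. Thus
\eqref{variation} gives
$$0\leq\tr(XX_2)=-\sum_j\tr\bigl([X,Y_j][A_j,Y_j]\bigr)
=-2\sum_j\operatorname{Re}\,\langle\zeta_j,\xi_j\rangle.$$
But $\langle\zeta_j,\xi_j\rangle=\langle(\ad A_j)(\ad X)\eta_j,\eta_j\rangle$ is
positive unless $\eta_j=0$. Hence all the $\eta_j$ vanish, and so do the
$\xi_j$. This proves Theorem~\ref{min}. \qed

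\section{A transversality lemma}\label{sectrans}

Let $(A_1,\dots,A_s)$ be a critical tuple on $V$ with $d(\End V)=0$. Put
$m=\dim V^+$ and $\Lambda=\wedge^mV$, and let $v$ span the line
$\wedge^mV^+\subset\Lambda$. Since $A_j$ preserves $V^+$, we have
$$A_jv=c_jv,\qquad\text{where } c_j=\tr(A_j|_{V^+}).$$
Let $L_j\subset\Lambda$ be the sum of the eigenspaces of $A_j$ with eigenvalues
$\geq c_j$. Thus $v\in L_j$.

\begin{lemma}\label{meet}
For all $g_1,\dots,g_s\in\GL(V)$, we have $g_1L_1\cap\dots\cap g_sL_s\neq0$.
\end{lemma}
\begin{proof}
Let $\frq$, respectively $\frp_j$, be the sum of the eigenspaces of $\ad X$,
respectively $\ad A_j$, in $\End V$ with eigenvalues $\geq0$. Elements of $\frq$
do not lower the eigenvalues of $X$, so they preserve $V^+$ and the line
$\CC v$. In the same way, elements of $\frp_j$ preserve $L_j$. The assertion
therefore holds whenever
\begin{equation}\label{family}
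g_j=e^{y}e^{q_j}e^{p_j}\quad\text{for all }j,\qquad
\text{with } y\in\End V,\ q_j\in\frq,\ p_j\in\frp_j,
\end{equation}
for then every $g_jL_j$ contains $e^yv$.

The derivative at the origin of the map from
$\End V\times\frq^s\times\prod_j\frp_j$ to $\GL(V)^s$ given by \eqref{family} is
$$\bigl(y,(q_j),(p_j)\bigr)\longmapsto(y+q_j+p_j)_{1\leq j\leq s}.$$
We claim that it is surjective. Suppose that a linear form
$(z_j)\mapsto\sum_j\tr(\xi_jz_j)$ on $(\End V)^s$ vanishes on its image. Then
$\sum_j\xi_j=0$, and $\xi_j$ annihilates both $\frq$ and $\frp_j$ under the trace
form. For Hermitian $A$, the trace form pairs the $a$-eigenspace of $\ad A$
perfectly with the $(-a)$-eigenspace, and trivially with the others. So the
annihilators of $\frq$ and $\frp_j$ are the sums of the positive eigenspaces of
$\ad X$ and $\ad A_j$, and $\xi_j\in(\End V)_j^+$. Since $d(\End V)=0$,
Lemma~\ref{positive} shows that all $\xi_j=0$. This proves the claim. By the
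inverse function theorem, the assertion of the lemma holds on a neighbourhood of
the identity in $\GL(V)^s$.

Finally, the assertion says that the linear map
$$\Lambda\to\bigoplus_j\Lambda/L_j,\qquad w\mapsto(g_j^{-1}w\bmod L_j)_j$$
is not injective, that is, that all its minors of size $\dim\Lambda$ vanish.
These minors are polynomials in the entries of the $g_j^{-1}$. They vanish on a
nonempty open set, hence identically.
\end{proof}

\subsection{Proof of Theorem~\ref{trans}}
Taking traces in $\sum_ju_jA_ju_j^{-1}=0$ gives $\tr X=0$. If $X\neq0$, it
follows that $V^+\neq0$, and so $\sum_jc_j=\tr(X|_{V^+})>0$. By
Lemma~\ref{meet}, there is a unit vector $w\in\bigcap_ju_jL_j$. Each $u_j^{-1}w$
is a unit vector of $L_j$. Computing in $\Lambda$, we obtain
$$0=\Bigl\langle\sum_ju_jA_ju_j^{-1}w,\,w\Bigr\rangle
=\sum_j\langle A_ju_j^{-1}w,\,u_j^{-1}w\rangle\geq\sum_jc_j>0,$$
a contradiction. \qed

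\section{Comparison of the eigencones}

In both parts of Theorem~\ref{main} the direct implication holds because
$K\subset\SU(N)$. We prove the converses. Minimizing tuples as in
Theorem~\ref{min} exist because $K$ is compact.

\subsection{The group $\Sp(2n)$}
Part (a) is the case $r=0$ of the following proposition, in which $0_r$ denotes
the zero matrix of size $r$. The case $r=1$ will be used for part (b).

\begin{proposition}\label{symplectic}
Let $h_1,\dots,h_s\in\frh_+^C$ and $r\geq0$. If the matrices $h_j\oplus0_r$ have
unitary conjugates with sum zero, then $(h_1,\dots,h_s)\in\Gamma(s,\Sp(2n))$.
\end{proposition}
\begin{proof}
Take a minimizing tuple $(A_j)$ on $V=\CC^{2n}$. By Theorem~\ref{min} and
\eqref{modules}, it is critical and $d(S^2V)=0$. By Lemmas~\ref{positive}
and~\ref{squares}, $d(\wedge^2V)=d(V)=0$. For the critical tuple
$(A_j\oplus0_r)$, the isomorphisms \eqref{modules} give
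$$\End(V\oplus\CC^r)\simeq
S^2V\oplus\wedge^2V\oplus V^{\oplus2r}\oplus\CC^{r^2},$$
with zero action on the last summand. So this space has defect zero, and
Theorem~\ref{trans} yields $\sum_jA_j=0$.
\end{proof}

\begin{corollary}\label{null}
Let $B_1,\dots,B_s$ be Hermitian operators with sum zero on a space of odd
dimension. Assume that the spectrum of each $B_j$, with multiplicities, is
invariant under $a\mapsto-a$. Then there are unitary conjugates $B_j'$ of the
$B_j$ which have sum zero and annihilate a common nonzero vector.
\end{corollary}
\begin{proof}
Let the dimension be $2l+1$. If $l=0$, all the $B_j$ are zero. Otherwise each
$B_j$ is unitarily conjugate to $h_j\oplus0_1$ with $h_j$ in the chamber of
$\Sp(2l)$. Proposition~\ref{symplectic} provides unitary $k_j$ with
$\sum_jk_jh_jk_j^{-1}=0$. Take $B_j'=k_jh_jk_j^{-1}\oplus0_1$.
\end{proof}

\subsection{The group $\SO(2n+1)$}
Let $(h_1,\dots,h_s)\in(\frh_+^B)^s$ lie in $\Gamma(s,\SU(2n+1))$. Take a
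minimizing tuple $(A_j)$ on $V=\CC^{2n+1}$, with sum $X$. By Theorem~\ref{min}
and \eqref{modules}, it is critical and $d(\wedge^2V)=0$. We claim that
$d(V)=0$.

If a diagonalizable operator is skew for a nondegenerate bilinear form, then the
form pairs its $a$-eigenspace perfectly with its $(-a)$-eigenspace. Applied to
$X$, this shows that $V_0=\ker X$ has odd dimension and that the form is
nondegenerate on $V_0$. Each $A_j$ preserves $V_0$, and the same observation
shows that the spectrum of $B_j=A_j|_{V_0}$ is invariant under $a\mapsto-a$.
Moreover $\sum_jB_j=X|_{V_0}=0$.

Choose operators $B_j'$ on $V_0$ as in Corollary~\ref{null}, with common null
vector $e\neq0$. Let $A_j'$ be equal to $B_j'$ on $V_0$ and to $A_j$ on the
Hermitian orthogonal complement of $V_0$. (It need not lie in $\frg$.) Then
$\sum_jA_j'=X$, and for each $j$ the pair $(X,A_j')$ is unitarily conjugate to
$(X,A_j)$. So $(A_j')$ is critical, and $V$ and $\wedge^2V$ have the same defects
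for $(A_j')$ as for $(A_j)$. Let $V'$ be the Hermitian orthogonal complement of
$e$ in $V$. Every $A_j'$ annihilates $e$, so for the new tuple
$$V=V'\oplus\CC e,\qquad\wedge^2V\simeq\wedge^2V'\oplus V'.$$
Hence $d(V)=d(V')$ and $d(\wedge^2V')+d(V')=d(\wedge^2V)=0$. The claim now
follows from Lemma~\ref{positive}.

Return to the tuple $(A_j)$. Lemma~\ref{squares} gives $d(S^2V)=0$, and so
$d(\End V)=0$ by \eqref{modules}. Theorem~\ref{trans} yields $X=0$, that is,
$(h_1,\dots,h_s)\in\Gamma(s,\SO(2n+1))$. This completes the proof of
Theorem~\ref{main}. \qed

\begin{remark}
Identify $\frh_+^C$ with $\frh_+^B$ by the coordinates $t_1,\dots,t_n$. Then
Theorem~\ref{main}(b) and the case $r=1$ of Proposition~\ref{symplectic} also
give $\Gamma(s,\Sp(2n))=\Gamma(s,\SO(2n+1))$. This equality, known from
\cite{KLM}, is thus a consequence of the proof and not an input to it.
\end{remark}

\end{document}
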